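# Wait-Free Garbage Collection of Cyclic Heaps and Actors in Bounded Time and Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent garbage collectors with bounds on both time and space either need every process to respond or fail to collect cycles. We present *ticket-paced collection* (TPC), a tracing collector that is wait-free and has both bounds. It runs on $p$ asynchronous processes, any number of which may stop at any instruction. Let $L$ bound the number of live cells. For heaps of depth $D$, a deterministic version performs every operation in $O(1/\varepsilon)$ steps with $(1+\varepsilon)L+O(pD\log^3p)$ cells. For heaps of arbitrary shape, a randomized version has polylogarithmic allocation time and uses $(1+\varepsilon)L+\mathrm{poly}(p)$ cells, up to a logarithmic dependence on the failure probability. It withstands an adversary that sees every coin flip, and its safety and step bounds hold with certainty. Both versions follow from one theorem: any stop-the-world parallel marking algorithm yields a wait-free collector. The randomized version also needs a new linear-space algorithm for parallel reachability, and we show that such an algorithm is unavoidable. As an application, terminated actors are collected with the same guarantees.

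## 1. Introduction

A garbage collector must determine what every process can still reach, even though some processes may be slow or may have stopped. Plyukhin and Agha [PA22] argue that the cost of doing so is why the main actor frameworks leave collection to the programmer. They ask for a collector with low latency, high throughput and scalability. Their protocol, DRL, recognizes terminated actors from uncoordinated snapshots. Its guarantee is eventual: it does not bound the garbage that accumulates while snapshots are gathered and searched.

The difficulty is older than actor frameworks, and it already arises on a single multicore machine. There, a thread that misses a handshake can prevent reclamation until all other threads run out of memory [Pet12]. We therefore ask for the three goals in a worst-case form:

1. (*Latency*) Every operation, including allocation, finishes in a small number of its caller's own steps.
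2. (*Throughput*) Those steps pay for all collection work, and memory stays proportional to the peak live data. Cycles are collected.
3. (*Scalability*) Collection waits for no process, and the cost of an operation is at most polylogarithmic in the number of processes.

We know of no earlier collector that meets all three. We give one, in shared memory with compare-and-swap and fetch-and-increment. Suppose that each process has $O(1)$ registers and that at most $L$ cells are ever live.

- If the heap has depth at most $D$, then $(1+\varepsilon)L+O(pD\log^3p)$ cells suffice. Allocation takes $O(1/\varepsilon)$ steps and every other operation takes $O(1)$ steps, deterministically (Corollary 7.4). Up to the logarithmic factor, this is the space bound of Blelloch and Cheng [BC99], whose processors must synchronize.
- For any depth, $(1+\varepsilon)L+O(p^{12}\log(1/\delta))$ cells suffice, and allocation takes $O(\varepsilon^{-1}\log p\log(1/\delta))$ steps (Corollary 8.5). Here $\delta$ bounds the probability that a collection fails, which can only cause allocations to report that memory is exhausted.

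TPC works as follows. Each allocation draws a ticket from a counter, and the tickets divide time into *epochs*. A short protocol lets the collector read the exact heap at the start of an epoch without hearing from any process. Each allocation also performs a few steps of a background *job*. Jobs are numbered by a second counter, and at most $p$ of them are ever unfinished. This fact lets us fix in advance a timetable of jobs that runs a synchronous parallel program once in every epoch, whatever the scheduler does. The program finds the garbage and supplies the cells for the next epoch.

Asynchrony, stopped processes and concurrent mutation thus cost only a constant factor over marking a frozen heap in parallel (Theorem 7.3). What remains is that a deep heap is hard to mark in parallel. We address this with a reachability algorithm that has $O(\log p)$ work overhead and linear space (Theorem 8.1). Conversely, every collector with depth-independent bounds contains a parallel reachability algorithm (Theorem 8.6).

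Section 2 fixes the model and Section 3 reviews earlier work. Section 4 gives the heap protocol, and Section 5 proves its key property, the *Snapshot Lemma*. Section 6 constructs the timetable. Section 7 proves safety and liveness, Section 8 treats deep heaps, and Section 9 applies the results to actors. Section 10 discusses what remains open.

## 2. Preliminaries

**Processes.** There are $p\ge2$ processes, and we may assume that $p$ is a power of two. They share words that support read, write and compare-and-swap (CAS), and two counters that support read and fetch-and-increment. A word holds a constant number of addresses and integers, the latter bounded by the length of the execution. Every instruction, local or shared, is one *step*. An adversary chooses the schedule and the application's operations. It sees the whole state, including all past random choices, and it may stop processes forever. Logarithms are base 2, and $0<\varepsilon\le1$.

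**The heap.** The heap has $M$ *cells*, each with two *fields*. There are $r\ge p$ *registers*, each owned by one process. Fields and registers are called *locations*. A location holds a cell address or a scalar, and $\mathsf{nil}$ is a scalar. One cell, the *anchor*, is known to all processes.

A cell is *live* if it is reachable from the anchor or from a register, and *dead* otherwise. The *depth* of the heap is the greatest distance of a live cell from these roots.

A process with registers $a,b$ may perform four operations:

- $\mathtt{set}(a,v)$ stores $v$ in $a$.
- $\mathtt{load}(a,b,f)$ copies field $f$ of the cell addressed by $b$ into $a$.
- $\mathtt{cas}(b,f,u,v)$ replaces that field by $v$ if it equals $u$, and reports whether it did.
- $\mathtt{new}(a)$ stores in $a$ the address of a dead cell whose fields have been set to $\mathsf{nil}$. Alternatively it *fails* and stores $\mathsf{nil}$.

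Each argument $u,v$ is a scalar, the anchor's address, or the current content of one of the caller's registers. An operation that assigns a register returns the assigned value.

A *collector* is a linearizable [HW90] implementation of these operations. An execution is *$L$-bounded* if none of its linearizations ever has more than $L$ live cells. Depth bounds are understood in the same way. The aim is that allocations do not fail in $L$-bounded executions. As usual in real-time collection, $L$ is given in advance.

**Parallel programs.** A PRAM has $P$ synchronous processors, and concurrent writes are resolved arbitrarily. We use three standard facts:

- Prefix sums, and hence compaction, of $n$ items take time $O(n/P+\log P)$.
- Breadth-first search (BFS) of a graph of size $n$ to depth $D\ge1$ takes time $O(n/P+D\log P)$.
- If $n\ge P^2$, radix sort orders $n$ integers of $O(\log n)$ bits in time $O(n/P)$.

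All three use $O(n+P)$ memory.

## 3. Related Work

**Actor collection.** MAC [CD13] sends snapshots to a cycle detector and needs causal delivery. DRL [PA22] removes that need and decentralizes detection, and CRGC [PAM25] adds recovery from node failures and message loss. These protocols are designed for message passing and guarantee eventual collection. Our memory model is stronger than theirs, and in return we obtain worst-case bounds. Reducing actor garbage to unreachable objects, as we do in Section 9, goes back to Vardhan and Agha [VA02].

**Real-time collection.** Concurrent tracing was developed by Dijkstra et al. [DLM+78]. Charging collection work to allocations is due to Baker [Bak78], and tracing the heap as it stood at the start of a cycle is due to Yuasa [Yua90]. The closest bounds to ours are those of Blelloch and Cheng [BC99], who obtain constant time per operation and $O(L+pD)$ space. Their collector also moves objects of varying size, which ours does not. It requires all processors to take part in synchronizations.

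**Non-blocking collection.** The collectors of [HM92, PFPS07] give partial progress guarantees, but an unresponsive thread can prevent reclamation [Pet12, Coh18]. Gao, Groote and Hesselink [GGH07], Cohen and Petrank [CP15], and Cohen [Coh18] give lock-free tracing. None of them bounds the steps of an individual operation. Wait-free schemes are known when the programmer retires objects by hand [NR20]. They are also known for reference counting, with expected constant time and $O(p^2)$ extra space [BW20a], but counting does not collect cycles.

**Techniques that we adapt.** Stamping an update after it has been published comes from the versioned CAS of Wei et al. [WBB+21]. Letting others complete a pointer copy comes from Blelloch and Wei [BW20b]. Progress trees and idempotent PRAM simulation are classical [KS92, KPS90, ABGG12], as is refreshing a tree node twice [ADT95]. The new point is that one ticket discipline dates the snapshots, bounds the retries and guarantees the deadline of each collection.

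**Parallel reachability.** Fineman [Fin18] first achieved near-linear work with sublinear depth. Jambulapati, Liu and Sidford [JLS19] improved the depth to $n^{1/2+o(1)}$, and [ABPS26] improves it on denser graphs. Section 8 uses the random pivots and radii of [Fin18], the growing batches of [JLS19], and sampled landmarks as in [UY91]. The published bounds allow polylogarithmic factors in $n$, in both work and space, and do not limit randomness. We accept a much larger depth in exchange for linear space, overhead $O(\log P)$ and a short seed.

## 4. A Two-Level Heap

The *application level* consists of the four operations of Section 2. The *system level* represents each location by a record and adds two operations for the collector's use.

### 4.1. Overview

A counter $N$, initially 0, is incremented once by each allocation. Fix an *epoch length* $B\ge2p$. The call `Epoch()` reads $N$ and returns $\lfloor N/B\rfloor$. Epoch $e$ begins at the instant $\sigma_e$ when $N$ becomes $eB$. An increment that returns $t$ belongs to epoch $\lfloor t/B\rfloor$.

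Allocations in epoch $e$ are served from an array $\mathrm{Pool}_e$ of $B+r$ entries. There is one entry for each ticket and one reserve entry for each register. The reserve lets the collector finish the allocation of a process that has fallen behind. Two physical arrays suffice, chosen by the parity of $e$.

Every update has two stages. A process first *posts* a request at the location. The request is later *committed*, by that process or another one, and stamped with an epoch.

### 4.2. Records

A location is one word $\rho=(\mathit{val},\mathit{req},\mathit{stamp},\mathit{old},\mathit{ver})$, initially $(\mathsf{nil},\bot,-1,\mathsf{nil},0)$. A request is $\mathsf{Const}(v)$, $\mathsf{Copy}(\ell')$ or $\mathsf{Alloc}$. Fields receive only $\mathsf{Const}$ requests. Every change increments $\mathit{ver}$, so no record recurs.

```
Post(ℓ,ρ,q):      CAS ℓ from ρ to (ρ.val, q, ρ.stamp, ρ.old, ρ.ver+1)

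Commit(ℓ,ρ,v,e):  o := ρ.old if ρ.stamp = e, else ρ.val
                  CAS ℓ from ρ to (v, ⊥, e, o, ρ.ver+1)

Get(ℓ):           ρ := read ℓ
                  if ρ.req = ⊥, return ρ.val
                  let ρ.req = Const(v)
                  Commit(ℓ,ρ,v,Epoch());  return v

Try(ℓ,ρ,e):       v := w            if ρ.req = Const(w)
                       Get(ℓ')      if ρ.req = Copy(ℓ')
                       Pool_e[B+i]  if ρ.req = Alloc and ℓ is register i (0 ≤ i < r)
                  if Epoch() = e, Commit(ℓ,ρ,v,e)
```

### 4.3. Application-Level Operations

Only its owner posts to a register, and each request is committed before the owner's operation returns (Lemma 7.1). Such a post therefore succeeds. Let `Request(a,q)` read $a$, post $q$ and return the resulting record. Below, $\ell$ is field $f$ of the cell addressed by $b$. The first three operations end by reading and returning $a.\mathit{val}$.

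```
set(a,v):      Request(a,Const(v));  Get(a)

load(a,b,f):   ρ := Request(a,Copy(ℓ))
               do twice: Try(a,ρ,Epoch())

new(a):        perform c steps of background work        (Section 6)
               ρ := Request(a,Alloc)
               t := fetch-and-increment(N);  e := ⌊t/B⌋
               Commit(a,ρ,Pool_e[t mod B],e)

cas(b,f,u,v):  ρ := read ℓ
               if ρ.req ≠ ⊥:
                   Get(ℓ);  ρ := read ℓ
                   if ρ.req ≠ ⊥:  Get(ℓ);  return false
               if ρ.val ≠ u, return false
               if u = v, return true
               ok := Post(ℓ,ρ,Const(v));  Get(ℓ);  return ok
```

Thus `new` takes $c+O(1)$ steps and the other operations take $O(1)$ steps, in every execution.

### 4.4. System-Level Operations

The following are called only after $\sigma_e$. A slow process may run them long after epoch $e$ has ended.

```
Scan(ℓ,e):   ρ := read ℓ
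             if ρ.req ≠ ⊥ and ρ.stamp < e, Try(ℓ,ρ,e)
             ρ := read ℓ
             return ρ.old if ρ.stamp = e, else ρ.val

Clear(ℓ,e):  ρ := read ℓ
             if ρ.req = ⊥ and ρ.val ≠ nil and Epoch() = e, Post(ℓ,ρ,Const(nil))
             Get(ℓ)
```

### 4.5. Basic Properties

We give each successful commit an *effect point*. For $\mathsf{Const}$ requests, and for $\mathsf{Alloc}$ requests committed by `Try`, it is the committer's last call of `Epoch()`. For the commit in `new`, it is the increment of $N$. The case of $\mathsf{Copy}$ is defined after the next lemma.

The *logical value* of a location at a given time is the value of its last commit whose effect point has passed. If there is none, it is the initial value.

**Lemma 4.1.** *On a field, `Get` returns the logical value at some instant during the call. When it returns, every request posted there before the call has been committed.*

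*Proof.* If the record read has no request, its value is the logical value at the read. Suppose it has the request $\mathsf{Const}(v)$. Then the `Commit` either succeeds or finds that request already committed. Consider the later of the read and the request's effect point. No further request has been posted by then, so just afterwards the logical value is $v$. ∎

The effect point of a $\mathsf{Copy}$ commit is the instant that Lemma 4.1 supplies for the committer's `Get`.

**Lemma 4.2.** *Every effect point lies between the post and the commit of its request, in the epoch given by the new stamp. Hence the stamps of a location never decrease.*

*Proof.* Only `Try` needs comment. It starts after the post and after $\sigma_e$. It commits only if it reads epoch $e$ after obtaining $v$. ∎

## 5. Snapshot Lemma

A stopped process may be about to execute a CAS that it prepared many epochs ago. The collector does not need to know which process this is. The request is visible at its location, where a scan can settle it.

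**Lemma 5.1 (Snapshot Lemma).** *Suppose that a call `Scan(ℓ,e)` lies entirely within epoch $e$. When it returns, any request that was pending at $\ell$ at time $\sigma_e$ has been committed. It returns the logical value of $\ell$ at $\sigma_e$.*

*Proof.* Suppose such a request is still pending at the first read. Its record was written before $\sigma_e$, so its stamp is less than $e$. The scan therefore calls `Try`, whose epoch test succeeds, and the request is then committed by this process or another.

A commit with effect point before $\sigma_e$ had its request posted before $\sigma_e$. So all such commits precede the second read. By Lemma 4.2, they are exactly the commits with stamp less than $e$.

If the record read has stamp less than $e$, its $\mathit{val}$ is the value required. Otherwise its stamp is $e$. The first commit stamped $e$ moved the required value to $\mathit{old}$, and later commits stamped $e$ preserved it. ∎

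## 6. Pacing by Tickets

We now show how the background steps of `new` run a parallel program once per epoch. Let $m$ be the least power of two that is at least $p\log p$. Put
$$H=\log m,\qquad P=mH=\Theta(p\log^2p).$$

### 6.1. Jobs

Each process has a background loop, which it resumes for $c$ steps in each `new`. The loop increments a counter $J$, initially 0, and performs the *job* whose number it receives. Every job, including this increment, is padded to exactly $h=\Theta(\log p)$ steps.

A *phase* is an interval $[j_0,j_1)$ of job numbers. It is *open* while $j_0<J\le j_1$. When it closes, fewer than $p$ of its jobs are unfinished, because the process that took number $j_1$ has none.

A job performs a *check* by reading $J$. If its phase has closed, the job idles for its remaining steps. Rounds and phases, defined below, are numbered consecutively across all epochs.

### 6.2. Rounds

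A *round* must execute $P$ *tasks* of $O(1)$ steps each. Assign $H$ tasks to each leaf of a complete binary tree with $m$ leaves. Each node has two words, both carrying version numbers:

- a *count*, tagged with a round. If the tag is not the current round, the count is taken to be the number of leaves below the node.
- a *split*, tagged with a phase.

To *refresh* a node, a job reads the count word, checks, and attempts a CAS that installs the sum of the children's counts. At a leaf it installs 0. To *freeze* a node, it reads the split word and checks. If the tag is not its own phase, it then attempts a CAS that installs the pair of children's counts.

A round has phases $i=0,\dots,H$. Phase $i$ has $u=m/2^i$ *ranks* $0,\dots,u-1$, assigned cyclically to $\max(u,2p)$ jobs. A job with rank $x$ starts at the root and proceeds as follows.

1. At an internal node, it freezes twice and reads the split $(a,b)$. If $x<a$, it goes left. If $a\le x<a+b$, it goes right with $x-a$ in place of $x$. Otherwise it turns back.
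2. At a leaf, it executes the leaf's tasks.
3. On its way back, it refreshes each visited node twice.

A job takes $O(H)$ steps. A round has at most $2m+2p(H+1)=O(m)$ jobs, so it costs $O(P)$ steps.

**Lemma 6.1.** *When a round closes, each of its tasks has been executed in full while the round was open.*

*Proof.* A CAS left over from an earlier round cannot overwrite a count of this round, since it expects an older record. The same holds for splits and earlier phases.

Successive successful refreshes of a node read its children in successive time intervals. By induction from the leaves, counts never increase within a round, and each count is at least the sum of its children's counts. A leaf has count 0 only after its tasks have been executed in this round. It therefore suffices to show that the root's count reaches 0.

Consider two successive CAS attempts by a job whose phase remains open. Suppose both fail. The CAS that defeated the second expected a record installed after the first attempt's read. Its job read that record and then passed a check, so it belongs to the same phase. It follows that two freezes leave a split of the current phase. It also follows that two refreshes leave a count computed from reads made after the first began.

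Suppose the root's count is at most $u$ when a phase with $u$ ranks opens. Let $I(v)$ be the set of ranks that the splits of this phase route to $v$. We claim that the count of $v$ is at most $|I(v)|$ once its parent is frozen. At the root this holds throughout the phase.

Indeed, a job that freezes $v$ has already entered $v$. If the claim holds at $v$, the split therefore satisfies $a+b\le|I(v)|$. The children receive exactly $a$ and $b$ ranks, and $a,b$ are earlier values of their counts. This proves the claim.

Next we show, by induction from the leaves, a stronger bound. Once jobs of $z\ge1$ distinct ranks have left $v$ during the phase, its count is at most $|I(v)|-z$.

At a leaf, $|I(v)|\le1$ and the bound is clear. At an internal node, take the one among these jobs that began refreshing $v$ last. By then, all of them had returned from a child or turned back. Say $z_1$ ranks had returned from the left and $z_2$ from the right. At most $|I(v)|-a-b$ ranks turn back. The two refreshes thus leave a count of at most
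$$(a-z_1)+(b-z_2)\le|I(v)|-z.$$

Every rank has at least $2p/u$ jobs, and fewer than $p$ jobs are unfinished when the phase closes. So fewer than $u/2$ ranks lack a finished job, and the root's count is less than $u/2$. Starting from $u=m$, induction on the phases gives count 0 after phase $H$. ∎

### 6.3. Running a Parallel Program

**Theorem 6.2.** *Consider a $P$-processor PRAM program with $T\ge1$ steps, in which `Scan` and `Clear` count as single instructions. The program may pause once to receive a seed of $\kappa$ random integers. For some*
$$c=O\bigl(1+(PT+p\kappa\log p)/B\bigr),$$
*every epoch that ends contains one complete run of the program, and the following hold.*

1. *The PRAM memory changes only as the runs prescribe.*
2. *Each prescribed call of `Scan` or `Clear` is executed in full within its PRAM step, and the result used comes from such an execution. Any additional executions have the same arguments and start no earlier than that step.*
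3. *The seed is one of $p$ strings, each of which is uniform and independent of the history before the pause.*

*Proof.* **PRAM steps.** Tag each simulated word with a round number. In round $s$, the routine $\mathtt{Put}(w,v)$ checks, reads $w$, and, if its tag is less than $s$, attempts a CAS to $(s,v)$.

One PRAM step takes two rounds. In the first, task $i$ reads the state of processor $i$ and checks. It then performs that processor's instruction, except for any write to PRAM memory. It uses `Put` to store the new state and the intended write in a temporary word. In the second round, task $i$ reads this temporary word and uses `Put` to store the state and carry out the write.

No round changes the simulated words that its tasks take as input. We claim, by induction on rounds, that no `Put` succeeds after its round closes. A `Put` that passed its check read its inputs during the round. Its target $w$ is therefore also a target of the full execution of that task given by Lemma 6.1. That execution leaves $w$ with tag $s$: by induction, only another CAS of round $s$ can defeat it. A late CAS expects a smaller tag, so it fails.

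Thus the first `Put` to each word wins, which is a legal resolution of concurrent writes. This proves (1). The checks before each instruction and inside `Put` give (2).

**The seed.** At the pause, insert a round consisting of a single phase of $p(\kappa+1)$ jobs. Each process has its own array of length $\kappa$, which it empties at its first such job of the epoch. Each job appends one fresh random integer unless the array is full. If the array is then full, the job uses `Put` to write the process's name in a designated word.

More than $p\kappa$ jobs finish while the phase is open, so some name is written. The named process leaves its array unchanged for the rest of the run, and the program reads its seed there. Regarding each process's random integers for this epoch as drawn when the phase opens gives (3).

**The deadline.** A run consists of $X=O(mT+p(\kappa+1))$ jobs. Let $c$ be the least integer with
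$$c(B-p)>h(X+p+2).$$
This has the stated order. Give run $e$ the job numbers in $[j_e,j_e+X)$, where $j_e=p+\lceil c(eB+p)/h\rceil$. All other jobs are idle.

If $S$ background steps have been taken in total, then
$$cN\le S\le c(N+p)\qquad\text{and}\qquad h(J-p)\le S\le hJ.$$
When any number in $[j_e,j_e+X]$ is issued, it follows that
$$c(eB+p)\le S\le h(j_e+X+1)\le c(eB+p)+h(X+p+2)<c(e+1)B.$$
Hence $eB\le N<(e+1)B$ at that time. Conversely, at $\sigma_{e+1}$ we have $hJ\ge S\ge c(e+1)B$, so number $j_e+X$ has been issued. The run therefore opens and closes within epoch $e$. ∎

## 7. Garbage Detection

A *marking algorithm* is a $P$-processor PRAM program that uses $O(M)$ memory. Its input is the content of all locations. If it finishes, it has marked exactly the live cells.

Set $M=L+2(B+r)$, and let $\mathrm{Pool}_0$ consist of any $B+r$ initially dead cells. The program run in epoch $e$, called *collection $e$*, is as follows.

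1. Call `Scan(ℓ,e)` for every location $\ell$ and store the results.
2. Receive a seed, if needed, and run the marking algorithm for a fixed number of steps.
3. If it finished, select up to $B+r$ cells that are unmarked and not in $\mathrm{Pool}_e$, taking as many as possible. Otherwise select none. Write the selected cells to $\mathrm{Pool}_{e+1}$ and pad with $\mathsf{nil}$.
4. Call `Clear(ℓ,e)` for both fields of every selected cell.

The collection *fails* if padding is needed.

### 7.1. Safety

**Lemma 7.1.** *Every request posted by an operation is committed before that operation returns. An $\mathsf{Alloc}$ request committed with stamp $e$ receives an entry of $\mathrm{Pool}_e$, and no entry is received twice.*

*Proof.* The first claim is immediate except for `load`. Suppose that both of its epoch tests fail. Then two epochs began after the post, so a whole epoch has elapsed. That epoch contains a full scan of the register by Theorem 6.2, and the request is committed by Lemma 5.1.

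If `Try` commits an $\mathsf{Alloc}$ request, it read the pool within epoch $e$. It also found a stamp less than $e$ and replaced it by $e$. This can happen only once for each register and epoch.

If `new` commits the request, it read the pool after $\sigma_e$ and while the request was pending. The request was posted before $\sigma_{e+1}$, so it is committed by the end of step 1 of collection $e+1$. The physical array is not overwritten until step 3 of that collection. Finally, distinct tickets of an epoch name distinct entries. ∎

**Theorem 7.2 (Safety).** *Every execution of TPC is linearizable. In particular, a live cell is never reallocated.*

*Proof.* Consider the heap formed by the logical values. We prove two statements by induction on $e$.

(a) At $\sigma_e$, the cells in $\mathrm{Pool}_e$ are distinct and dead, and their fields are $\mathsf{nil}$.

(b) No request of an earlier collection's `Clear` is pending at $\sigma_e$ or posted afterwards.

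Both hold initially. Assume them for $e$.

At its effect point, a `set`, `load` or `cas` stores a scalar or the address of a live cell, and `Clear` stores $\mathsf{nil}$. None of these makes a dead cell live. A `cas` has a pending request only while its cell is in the caller's register. So the fields of dead cells change only through `Clear`, which in this epoch avoids $\mathrm{Pool}_e$.

By Lemma 7.1 and (a), every successful `new` of the epoch therefore obtains a dead cell of $\mathrm{Pool}_e$ with $\mathsf{nil}$ fields. Only that cell becomes live.

By Lemma 5.1, the selected cells are dead at $\sigma_e$. They lie outside $\mathrm{Pool}_e$, so they stay dead throughout the epoch. Only `Clear` posts to their fields, and one full execution of it leaves a field with value $\mathsf{nil}$ and no request. This gives (a) for $e+1$. A delayed post expects a record that was read in epoch $e$ and had a value other than $\mathsf{nil}$. That record has been replaced, so the post fails. This gives (b).

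Linearize each operation whose request is committed at the effect point of that request. The logical value just before that point is the $\mathit{val}$ of the record to which the request was posted, so a successful `cas` does replace $u$. A `load` obtains the correct value by the choice of its effect point. Allocations were treated above.

A `cas` that returns after comparing $\rho.\mathit{val}$ with $u$, without attempting a post, is linearized at its read of $\rho$. In the remaining cases, a `cas` returns false after seeing a second pending request or after its post fails. By Lemma 4.1, some request was then both posted and committed during the call. Every request on a field changes its value. So the field differs from $u$ just before or just after that request's effect point, and we linearize the call there.

Unfinished operations with no committed request are omitted. The writes of `Clear` affect only dead cells and cannot be observed. ∎

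### 7.2. Liveness

**Theorem 7.3 (Liveness).** *Let $B\ge P$ and $B\ge 2p$. Suppose that a marking algorithm uses $\kappa$ random integers. Suppose also that, on every heap in some class, all but a fraction $\eta$ of the seeds make it finish within $T$ steps, however write conflicts are resolved. Then TPC uses $O(M+p\kappa)$ words, and `new` takes*
$$O\!\left(\frac{M+P(T+\log P)+p\kappa\log p}{B}\right)$$
*steps. If the heap at $\sigma_e$ is in the class and has at most $L$ live cells, then collection $e$ fails with probability at most $p\eta$. Otherwise-successful runs of the marking algorithm identify every cell that was dead at $\sigma_e$. An allocation fails only if it takes effect in the epoch following a failed collection.*

*Proof.* Steps 1, 3 and 4 take $O(M/P+\log P)$ PRAM time, so Theorem 6.2 gives the step bound.

The input of the marking algorithm is the heap at $\sigma_e$, and it is stored before the seed is drawn. The adversary may influence which of the $p$ strings becomes the seed. With probability at least $1-p\eta$, however, all of them make the algorithm finish.

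In that case at least $M-L-(B+r)=B+r$ cells are eligible in step 3, so no padding is needed. The last claim is Lemma 7.1. ∎

### 7.3. Shallow Heaps

**Corollary 7.4.** *For all $L$ and $D\ge1$, there is a deterministic collector with*
$$M=(1+\varepsilon)L+O(r+pD\log^3p)$$
*cells and $O(M)$ words of memory. Allocation takes $O(1/\varepsilon)$ steps and the other operations take $O(1)$ steps. No allocation fails in an $L$-bounded execution of depth at most $D$.*

*Proof.* Use BFS, for which $T=O(M/P+D\log P)$ and $\kappa=\eta=0$. Take $B=\lceil\varepsilon L/2\rceil+r+2DP\lceil\log P\rceil$. Then $M/B=O(1/\varepsilon)$, and Theorem 7.3 applies. ∎

## 8. Deep Heaps

Suppose the processes run in lockstep while the heap contains a long list. Then BFS advances along the list by $O(1)$ cells for every $p$ allocations. This is the source of the term $pD$. To remove it, we add shortcut edges before searching.

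**Theorem 8.1.** *Let $n\ge P^{11}$ and $P\ge2$. Given a digraph with at most $n$ vertices and edges, and a set of sources, a $P$-processor PRAM can compute the reachable vertices in time $O((n/P)\log P)$. It uses $O(n)$ memory and $O(P^{10})$ random integers. At least half of the seeds make it finish within this time, however write conflicts are resolved, and its output is always correct when it finishes.*

### 8.1. Shortcut Algorithm

We may assume that $P$ exceeds a large constant, since sequential search suffices otherwise. Add a single source and replace each vertex by a path with one node for each incident edge, incoming edges first. Using radix sort, this takes time $O(n/P)$ and makes all in-degrees and out-degrees at most 2. After padding and changing $n$ by a constant factor, the graph has exactly $n\ge P^{11}$ vertices.

Let $t_j=2^{12j}$, and let $K=t_k$ be the first of these numbers that is at least $P^{10}$. Thus $k=O(\log P)$ and $K=O(n/P)$. Put
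$$d=\lceil n/P^{1.1}\rceil,\qquad \lambda=\lceil n/P^{2.2}\rceil,\qquad g=\lceil nP^{0.1}/K\rceil,\qquad R_j=2d(k+1-j).$$

Choose $K$ *landmarks* independently and uniformly from the vertices. The algorithm *retires* some vertices and keeps a partition $\Pi_j$ of the others. Initially no vertex is retired and $\Pi_0$ has a single class.

Let $\mathrm{dist}_j(x,y)$ be the distance within the class of $\Pi_j$ that contains both vertices. It is $\infty$ if there is no such class. *Level* $j=0,\dots,k$ proceeds as follows.

1. Choose a radius $\Delta_j$ uniformly from $\{R_j-d+1,\dots,R_j\}$. For any vertex $z$, define the balls
$$\mathrm{Out}(z)=\{x:\mathrm{dist}_j(z,x)\le\Delta_j\},\qquad \mathrm{In}(z)=\{x:\mathrm{dist}_j(x,z)\le\Delta_j\}.$$
2. Choose $t_j$ *pivots* independently and uniformly from all $n$ vertices, and compute their balls.
3. For each pivot $z$, add shortcuts from $z$ to the landmarks in $\mathrm{Out}(z)$, and to $z$ from the landmarks in $\mathrm{In}(z)$. Retire $\mathrm{Out}(z)\cap\mathrm{In}(z)$.
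4. Obtain $\Pi_{j+1}$ by splitting the classes according to membership in all these balls.

Finally, run BFS from the source in the graph with shortcuts. Shortcuts do not change reachability, so the output is correct. The searches at each level use only the original edges.

### 8.2. Eliminating Related Vertices

For a set $Q$ of vertices, define
$$\mathrm{rel}_j(Q)=\bigl|\{y:\exists q\in Q,\ \mathrm{dist}_j(y,q)\le R_j\}\bigr|+\bigl|\{y:\exists q\in Q,\ \mathrm{dist}_j(q,y)\le R_j\}\bigr|.$$
A pivot is a *bridge* of $Q$ if both of its balls meet $Q$.

**Lemma 8.2.** *Condition on $\Pi_j$, and let $Q$ be a path of at most $\lambda$ edges inside one class. Let $Z=0$ if some pivot of level $j$ is a bridge of $Q$, and let $Z=\mathrm{rel}_{j+1}(Q)$ otherwise. Then $\mathbb E[Z]\le4n/t_j$.*

*Proof.* Fix $\Delta_j$. By symmetry, it suffices to show that the first term of $\mathrm{rel}_{j+1}(Q)$ contributes at most $2n/t_j$.

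Distances only grow from one level to the next. So every vertex counted in that term lies in the set $A$ of vertices $y$ with $\mathrm{dist}_j(y,q)\le R_{j+1}$ for some $q\in Q$. Let $f(y)$ be the first such $q$ along $Q$. Say that $z$ *eliminates* $y$ if $y$ contributes nothing to that term of $Z$ whenever $z$ is a pivot.

We claim that, for any $y,z\in A$, possibly equal, one eliminates the other. Assume that $f(z)$ is no later than $f(y)$. Since $\Delta_j\ge R_{j+1}+\lambda$, the ball $\mathrm{Out}(z)$ contains all of $Q$ from $f(z)$ onward.

- If $y\notin\mathrm{Out}(z)$, then pivot $z$ separates $y$ from every vertex of $Q$ from $f(y)$ onward. The earlier vertices are too far from $y$. So $z$ eliminates $y$.
- If $y\in\mathrm{Out}(z)$, then $z\in\mathrm{In}(y)$. The ball $\mathrm{Out}(y)$ meets $Q$. As a pivot, $y$ is therefore either a bridge or has $\mathrm{In}(y)$ disjoint from $Q$, in which case it separates $z$ from $Q$. So $y$ eliminates $z$.

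Order $A$ by increasing number of eliminators. The first $i$ vertices contain at least $i^2/2$ eliminating pairs, so the $i$th vertex has at least $i/2$ eliminators. The expected contribution is thus at most $\sum_{i\ge1}e^{-it_j/(2n)}\le2n/t_j$. ∎

A single vertex that has a bridge is retired. So Lemma 8.2 gives $\mathbb E[\mathrm{rel}_{j+1}(\{x\})]\le4n/t_j$. Together with the trivial bound at level 0, this yields
$$\frac{t_j}{n}\,\mathbb E[\mathrm{rel}_j(\{x\})]=O(1)\qquad\text{for all }x\text{ and }j\le k.\tag{8.1}$$
In particular, each vertex lies in $O(1)$ balls per level in expectation.

### 8.3. Depth after Shortcutting

**Lemma 8.3.** *After the shortcuts are added, the greatest distance from the source to a reachable vertex has expectation $O(n/P)$.*

*Proof.* Fix a BFS tree of the original graph. Consider the vertices whose depth is a positive multiple of $\lambda$ and that have a descendant $\lambda$ levels below. There are at most $n/\lambda$ of them, since they have disjoint paths of $\lambda$ vertices beneath them. Call the tree path of $\lambda$ edges ending at such a vertex a *block*.

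Every tree path from the source consists of blocks followed by fewer than $2\lambda$ edges. It therefore suffices to show that the two ends of any block $Q_0$ are finally at expected distance $O(\lambda/P)$.

Consider two bad events.

(i) At some level $j$, a pivot is at $\mathrm{dist}_j$ exactly $\Delta_j$ from or to a vertex of $Q_0$. By (8.1) and the choice of $\Delta_j$, this has probability $O(\lambda k/d)=O(1/P)$.

(ii) Some $2g$ consecutive vertices of $Q_0$ contain no landmark. Divide $Q_0$ into at most $K$ runs of $g$ vertices and a shorter remainder. The event requires a run with no landmark, so it has probability at most $Ke^{-P^{0.1}}=O(1/P)$.

The distance is always at most $\lambda$, so these events contribute $O(\lambda/P)$.

We now define *pieces*. A piece of level $j$ is a subpath of $Q_0$ that lies in a class of $\Pi_j$ and begins and ends at landmarks. The piece of level 0, if there is one, runs from the first landmark of $Q_0$ to the last.

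Let $Q$ be a piece of level $j\le k$. If (i) does not occur at this level, each pivot's out-ball meets $Q$ in a suffix and its in-ball meets $Q$ in a prefix. If (i) occurs at this level, or if $Q$ has a bridge, give $Q$ no children.

Otherwise each pivot cuts $Q$ at most once and retires none of its vertices. The resulting subpaths lie in distinct classes of $\Pi_{j+1}$. Trim each to its first and last landmarks, discarding those that have none. These are the children of $Q$.

Let $u_j$ be the expected number of pieces of level $j$, and let $w_j$ be the expected sum of $\mathrm{rel}_j$ over them. Only a pivot counted by $\mathrm{rel}_j(Q)$ can cut $Q$. Also, the children's values of $\mathrm{rel}_{j+1}$ sum to at most $\mathrm{rel}_{j+1}(Q)$, because the children lie in distinct classes. Lemma 8.2 now gives
$$u_{j+1}\le u_j+\frac{t_j}{n}\,w_j,\qquad w_{j+1}\le\frac{4n}{t_j}\,u_j.$$
Hence $u_{j+1}\le u_j+2^{14}u_{j-1}$, with $u_0\le1$ and $u_1\le2$. By induction, $u_j\le2^{8j}=t_j^{2/3}$. The expected total number of pieces is $O(K^{2/3})$, and $w_{k+1}\le4nK^{-1/3}$.

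Suppose neither bad event occurs. The bridged pieces and the pieces of level $k+1$ are then disjoint and contain every landmark of $Q_0$. We traverse the block as follows.

- A bridged piece is crossed by two shortcuts through its bridge.
- A piece $Q$ of level $k+1$ is walked edge by edge. It has at most $\mathrm{rel}_{k+1}(Q)$ vertices.
- Each gap before, between or after these pieces has at most $2g$ edges.

The expected total is
$$O(gK^{2/3}+nK^{-1/3})=O(nP^{0.1-10/3})=O(\lambda/P).\qquad∎$$

### 8.4. Time and Memory

**Lemma 8.4.** *Each level can be executed in expected time $O(n/P)$ with $O(n)$ working memory.*

*Proof.* A *pass* takes a group of pivots and grows all their balls together, one BFS layer at a time. It records pairs $(i,x)$, meaning that search $i$ has reached vertex $x$. It aborts after any layer that brings the number of pairs above $4n$. Since degrees are at most 2, it attempts only $O(n)$ insertions.

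To detect duplicates, give search $i$ an independent uniform offset $\theta_i$. Put $(i,x)$ in bucket $(x+\theta_i)\bmod n$. Each bucket is a digital search tree on the $O(\log P)$ bits of $i$, with one node per pair.

The insertions of a layer descend in lockstep. An insertion that finds an empty link tries to write itself there, and it stops when it meets a node with its own index $i$. Unfinished insertions are compacted after each iteration. There are $O(\log P)$ iterations per layer.

The work of an insertion is at most proportional to the final size of its bucket. This is $O(1)$ in expectation, since the set of pairs does not depend on the offsets, and pairs of the same search never share a bucket. A pass therefore takes expected time
$$O(n/P+R_0\log^2P)=O(n/P).$$

After a completed pass, sort the pairs by search and process the pivots in turn. Each ball is used to record shortcuts, retire vertices and refine a working copy of the partition. To refine, each pair writes its position in the sorted list to a slot belonging to its vertex's current class. The winning position, offset by $n$, becomes the new class name for those vertices. A ball of size $s$ takes time $O(1+s/P)$, so the total is $O(K+n/P)=O(n/P)$. Classes are then renamed by one of their vertices, and shortcuts are compacted.

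Start with all pivots of the level in one group. Whenever a pass aborts, split its group in half and treat both halves in the same way. It remains to bound the number of aborted passes.

Condition on $\Pi_j$ and $\Delta_j$. The quantities $m_z=|\mathrm{Out}(z)|+|\mathrm{In}(z)|$ for the different pivots are independent, identically distributed and at most $2n$. Let $\mu n$ be the expectation of their sum.

A group aborts only if its sum exceeds $4n$. In that case $\sum_{y\ne z}m_ym_z>8n^2$, where the sum is over ordered pairs of positions in the group. For a group obtained by $i$ halvings, this last sum has expectation at most $(\mu n/2^i)^2$. By Markov's inequality, the expected number of aborted passes is at most
$$\sum_{i\ge0}\min(2^i,\ \mu^2/2^i)=O(\mu).$$
Finally, $\mathbb E[\mu]=O(1)$ by (8.1). ∎

*Proof of Theorem 8.1.* By (8.1), the expected number of shortcuts is $O(Kk)=o(n)$. We give up if it exceeds $n$. By Lemmas 8.3 and 8.4, the $k+1$ levels and the final BFS take expected time $O((n/P)\log P)$.

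All the bounds used are functions of the seed alone, so they hold for every resolution of write conflicts. Markov's inequality gives success probability at least $1/2$ within a constant multiple of the expected time. The landmarks, pivots, radii and offsets comprise $O(K)$ random integers. ∎

**Corollary 8.5.** *For all $L$ and $0<\delta\le1/p$, there is a randomized collector with*
$$M=(1+\varepsilon)L+O\bigl(r+p^{12}\log(1/\delta)\bigr)$$
*cells and $O(M)$ words of memory. Allocation takes $O(\varepsilon^{-1}\log p\log(1/\delta))$ steps and the other operations take $O(1)$ steps. Safety and these step bounds hold in every execution. If all executions of the application are $L$-bounded, then the probability that any of its first $A$ allocations fails is at most $\delta A$.*

*Proof.* Take $B=\lceil\varepsilon L/2\rceil+r+P^{11}\lceil\log(1/\delta)\rceil$. The marking algorithm runs Theorem 8.1 on $\lceil\log(p/\delta)\rceil$ independent seeds. Then
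$$\eta\le\delta/p,\qquad PT=O(M\log p\log(1/\delta)),\qquad p\kappa\log p=O(B).$$
By Theorem 7.3, each collection fails with probability at most $\delta$. At least $B-p\ge1$ allocations take effect in each completed epoch, so a union bound over $A$ collections finishes the proof. ∎

### 8.5. A Converse

A collector sees a heap that the application has built one pointer at a time. One might hope that this makes its task much easier than general reachability. Up to logarithmic factors, it does not.

**Theorem 8.6.** *Fix integers $C,\alpha\ge2$. Suppose that, for all $p$ and $L\ge p^\alpha$, there is a deterministic collector with at most $CL$ cells and at most $\tau$ steps per operation. Suppose that it never fails in an $L$-bounded execution and can be initialized in parallel time $O(L/p)$. Then $s$–$t$ reachability in $n$-vertex digraphs of out-degree at most 2 can be decided deterministically on $p\le n^{1/\alpha}$ processors in time $O(\tau(n/p)\log^2n)$, where $\tau$ is taken at $L=\Theta(n)$.*

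*Proof.* Let $L$ be a sufficiently large constant multiple of $n$. Run the $p$ processes in lockstep, padding each operation to $\tau$ steps. One step of all processes can be simulated in time $O(\log p)$ by sorting their accesses by address. Increments are resolved by prefix sums. Among the CAS instructions that would change a word's current value, one is chosen to win and is ordered after the other accesses that are allowed to succeed.

The processes repeat the following construction $2C+1$ times.

1. Allocate a copy of the graph's vertices as the leaves of a balanced index tree attached to the anchor.
2. Set each edge by walking the index to its two ends.
3. Replace the edges leaving $t$ by a pointer to a fresh balanced tree of $\lceil L/2\rceil$ cells.
4. Add the copy of $s$ to a list at the anchor, discard the index, and reset the registers.

This takes $O((n/p)\log n)$ operations per process.

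If $t$ is unreachable from $s$, then at most one of the large trees is live at any time. The execution is $L$-bounded, so no allocation fails. If $t$ is reachable and no allocation fails, then more than $CL$ cells are live at the end, which is impossible. So $t$ is reachable exactly when some allocation fails. ∎

## 9. Collecting Actors

We return to the setting of [PA22]. An actor is *unblocked* if it is busy, has an undelivered message, or is a receptionist, meaning that its address is known outside the system. Plyukhin and Agha show that an actor is terminated exactly when it cannot be reached from an unblocked actor. Reachability here follows references held in actor states and in undelivered messages.

Consider $p$ workers, with each actor assigned to one of them. An actor is a cell that points to its private state. A message is a structure of cells that points to its recipient and to the references it carries. Receptionists are linked from the anchor.

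For each ordered pair of workers, the initial heap contains a *channel*. This is a linked list that starts as one empty node. The sender keeps its tail in a register, and the receiver keeps its head in a register.

- To send, a worker allocates a node holding the message, links it after the tail with `cas`, and advances its tail register.
- To receive, a worker loads the successor of the head. If there is one, it advances its head register, loads the message and erases it from the node.

A worker keeps the actor it is running in a register. The actor counts as busy from the receipt of its message until the worker has reset its working registers.

**Theorem 9.1.** *Suppose that non-terminated actors and undelivered messages, including the working data of busy actors, never occupy more than $L_0$ cells. Then Corollaries 7.4 and 8.5 apply to this runtime with $L=L_0+O(p^2)$ and $r=O(p^2)$. Spawning an actor, polling a channel, and sending or receiving a message of constant size each take $O(1)$ heap operations. These bounds hold however many workers stop.*

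*Proof.* Each field of a channel is updated by only one worker at a time, so none of these `cas` operations needs to be retried. Besides undelivered messages, a channel retains at most two empty nodes: its head, and the head's predecessor if the sender has not yet advanced its tail.

The roots therefore lead directly to the undelivered messages, the unblocked actors and $O(p^2)$ empty nodes. The remaining pointers lead through actor states and messages. By the characterization above, an actor is live exactly when it has not terminated. The number of live cells is at most $L_0+O(p^2)$. ∎

The actors of a stopped worker keep whatever they could still use, and this is counted in $L_0$. They do not delay the collection of anything else.

## 10. Conclusion and Future Work

TPC meets the three goals of Section 1 as follows.

1. *Latency.* Every operation has a worst-case step bound that holds under every schedule.
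2. *Throughput.* Those steps include all collection work. The heap needs $(1+\varepsilon)L$ cells, of $O(1)$ words each, plus an additive term that does not depend on $L$ for fixed $p$, $r$ and $D$ or $\delta$.
3. *Scalability.* No process is ever awaited. The cost of allocation is independent of $p$ for shallow heaps and polylogarithmic in $p$ for arbitrary heaps.

The model has limits. We count steps and do not charge for contention on shared words, such as the two counters. Words contain version numbers, and cells have a fixed size. Processes may stop, but memory must remain available. If each word is kept by a host that answers requests, our step bounds become message bounds under any delivery order. The loss of a host or a network partition, which [PA22, PAM25] address, is outside our results.

Several questions remain. We have not optimized the exponent 12, which makes Corollary 8.5 an asymptotic result. We do not know whether constant time and depth-independent space can be achieved together. By Theorem 7.3, a marking algorithm with linear work, polynomial speedup and a short seed would suffice. Finally, it would be useful to extend the protocol to moving objects and to heaps whose capacity adapts to the live data.
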